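\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
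\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\Gam}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Residual finiteness for nilpotent extensions of lattices in $\PU(n,1)$ and nonabelian branched covers of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $D$ is a smooth totally geodesic divisor on a compact ball quotient $X=\Gam\bs\bbB^n$, then $\pi_1(X\ssm D)$ is an extension of $\Gam$ by a free group $\calF$ of infinite rank. Toledo asked whether this extension is residually finite. Let $\Gam$ be a congruence lattice of simple type whose CM field contains $\sqrt{-1}$. We prove that the induced extension of $\Gam$ by the $c$-step nilpotent quotient of $\calF$ is residually finite as soon as the normal injectivity radius of $D$ exceeds a constant depending only on $c$. Without any hypothesis on this radius, the image of $\calF$ in the profinite completion of $\pi_1(X\ssm D)$ satisfies no group law.

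As an application, in every dimension $n\ge2$ we construct negatively curved Galois branched covers of ball quotients whose inertia groups generate a nilpotent group of arbitrarily large class.
\end{abstract}

\section{Introduction}\label{sec:Intro}

A punctured Riemann surface has free fundamental group, and so curves have branched covers in abundance. Removing a divisor from a variety of higher dimension can have a very different effect. Toledo's examples of projective groups that are not residually finite \cite{Toledo} have the form $\pi_1(X\ssm D)$, where $X$ is locally symmetric for $\SO(n,2)$ and $D$ is a smooth totally geodesic divisor. There a loop around $D$ has infinite order, but a fixed power of it dies in every finite quotient. Toledo asked whether $\pi_1(X\ssm D)$ is residually finite when $X$ is instead a ball quotient; see \cite[Qu.~1.5]{Belegradek}. Belegradek showed that these groups are residually hyperbolic \cite{Belegradek}. Since a hyperbolic group need not be residually finite \cite{OpenAI}, that does not settle the matter.

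To describe what is known, let $X=\Gam\bs\bbB^n$ be a compact ball quotient and $D\subset X$ a nonempty totally geodesic divisor. The preimage of $D$ in $\bbB^n$ is the union of a locally finite family $\calH$ of complex hyperplanes. Writing $\Pi=\pi_1(X\ssm D)$ and $\calF=\pi_1(\bbB^n\ssm\bigcup\calH)$, we have an exact sequence
\[
1\lra\calF\lra\Pi\lra\Gam\lra1 .
\]
The group $\calF$ is generated by \emph{meridians}, the loops around the hyperplanes, and it is free when $D$ is smooth \cite{ACT}. Let $\calF=\calF_1\supset\calF_2\supset\cdots$ be its lower central series. The \emph{width} of $D$ is the least distance between two members of $\calH$.

For congruence lattices of simple type, Stover and Toledo proved that the central extension of $\Gam$ defined by a smooth $D$ is residually finite \cite[Cor.~1.4]{ST}; see also the work of Hill \cite{Hill1,Hill2} on the canonical class. Applying their result to the components of the preimage of $D$ in congruence covers shows that $\Pi/\calF_2$ is residually finite. In all finite quotients obtained this way the meridians commute, and we know of no earlier method, valid in all dimensions, that detects a commutator of two meridians. In this paper we reach every term of the lower central series. We say that $\Gam$ is of \emph{Gaussian type} if it is a torsion-free cocompact congruence lattice of simple type whose CM field contains $i=\sqrt{-1}$; see \S\ref{ssec:Lattices}. Such lattices form infinitely many commensurability classes in each dimension.

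\begin{thm}\label{thm:Main}
For every $c\ge1$ there is a constant $R_c$ with the following property. If $n\ge2$, if $\Gam<\PU(n,1)$ is of Gaussian type, and if $D\subset\Gam\bs\bbB^n$ is a smooth totally geodesic divisor of width at least $R_c$, then $\Pi/\calF_{c+1}$ is residually finite.
\end{thm}

The constant $R_c$ depends neither on $n$ nor on $\Gam$, and every lattice of Gaussian type has congruence covers containing divisors of arbitrarily large width (Lemma~\ref{lem:Level}). We deduce Theorem~\ref{thm:Main} in \S\ref{sec:Proofs} from the following result on linear representations, in which $D$ may be narrow or even singular.

\begin{thm}\label{thm:Main2}
Let $\Gam<\PU(n,1)$ be of Gaussian type, $n\ge2$, and let $D$ be any totally geodesic divisor on $\Gam\bs\bbB^n$. Suppose that $\mu_1,\dots,\mu_g$ are meridians of hyperplanes in $\calH$ at pairwise distance at least $R_c$. Then $\Pi$ has a finite-dimensional complex representation $\rho$ such that:
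\begin{enumerate}
\item $\rho(\calF)$ is unipotent, and $\rho(\calF_{c+1})=1$;
\item the elements $\log\rho(\mu_j)$ freely generate a free $c$-step nilpotent Lie algebra over $\bbC$;
\item the eigenvalues of all elements of $\rho(\Pi)$ are algebraic integers.
\end{enumerate}
In particular, the $\rho(\mu_j)$ freely generate a free $c$-step nilpotent group.
\end{thm}

We now outline the proof. Stover and Toledo show, by an argument they attribute to Bergeron, that the class of $D$ becomes a sum of cup products of classes in $H^1$ on a finite cover. To detect a word of length $r$ in the meridians we need instead a tensor in $(H^1)^{\otimes 2r}$ for which all $2r-1$ cup products of adjacent factors are supported on $D$. Section~\ref{sec:General} turns such a tensor into a representation, using formality as in \cite{GoldmanMillson,Simpson}.

The difficulty is to satisfy the $2r-1$ conditions simultaneously. We do so by allowing coefficients in algebraic representations and by considering Kudla--Millson theta series \cite{KM1,KM2} along the family of curves
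\[
y^2=x\prod_{a=1}^{2r}(x^2-s_a^4).
\]
Its base compactifies to a toric variety. At each torus fixed point the Jacobian is a product of elliptic curves with multiplication by $i$, and the theta series factors into $2r$ classes in $H^1$. Our tensor is a sum of residues at these points. The residue theorem on each torus invariant curve then moves one cup product to the cusps, where Fourier coefficients are classes of geodesic divisors. The word coefficients of the tensor turn out to be constant terms of explicit rational functions, whose pole orders grow with the distances between the hyperplanes.

The factorization of the Kudla--Millson form is taken from Bergeron, Millson, and Moeglin \cite{BMM}, and theta series with local coefficients were studied by Funke and Millson \cite{FM}. Our use of the residue theorem follows Borcherds \cite{Borcherds}. The shape of the construction was suggested by twist fields in orbifold conformal field theory \cite{DFMS} and by shuffle algebras \cite{FO}, though neither is needed in the proof.

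\begin{rem}
We do not answer Toledo's question in full. Since $\bigcap_c\calF_c=1$, a bound on $R_c$ independent of $c$ would answer it for wide divisors, but our constants tend to infinity. Nor do we prove that the fundamental groups of the branched covers in \cite{ST} are residually finite. The hypothesis on the CM field is essential to our method, because $i$ must act on the curves above.
\end{rem}

Any $\calH$ contains arbitrarily many hyperplanes that are pairwise far apart. Since finitely generated linear groups are residually finite and free groups are residually nilpotent, Theorem~\ref{thm:Main2} gives the following.

\begin{cor}
For $\Gam$ of Gaussian type and any nonempty totally geodesic divisor $D$, the image of $\calF$ in the profinite completion of $\Pi$ satisfies no nontrivial law. In particular, it is not virtually solvable.
\end{cor}

Lastly, in \S\ref{sec:Branched} we obtain nonabelian counterparts of the cyclic covers in \cite[Prop.~5.1]{ST}.

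\begin{thm}\label{thm:Covers}
Let $X=\Gam\bs\bbB^n$ with $\Gam$ of Gaussian type and $n\ge2$, and let $Q$ be a finite nilpotent group. There are a finite unramified cover $X'\to X$ and a finite Galois cover $Y\to X'$, branched along a smooth totally geodesic divisor, such that:
\begin{enumerate}
\item the Galois group is nilpotent, is generated by the inertia groups, and has a subgroup mapping onto $Q$;
\item $Y$ is a smooth projective variety carrying a K\"ahler metric of negative sectional curvature.
\end{enumerate}
\end{thm}

\section{Meridians, cup products, and Lie polynomials}\label{sec:General}

\subsection{The setting}\label{ssec:Setting}

In this section $\Gam<\SU(n,1)$ is a cocompact lattice acting freely on $\bbB^n$, the members of $\calH$ are pairwise disjoint, and the stabilizer $\Gam_H$ of each $H\in\calH$ fixes a vector of $\bbC^{n,1}$ normal to $H$. We also assume that $\Gam$ is embedded in a complex reductive group $\bfG$, in such a way that $\Gam$ and all $\Gam_H$ have reductive Zariski closure.

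Let $\calR=\bbC[\bfG]$, with $\Gam$ acting by left translation and $\bfG$ by right translation, and put
\[
A^j=H^j(\Gam,\calR).
\]
For a finite-dimensional $\bfG$-module $U$, evaluation at $1\in\bfG$ identifies the $\Gam$-module $(U\otimes\calR)^\bfG$ with $U$. Hence
\begin{equation}\label{eq:Coeff}
(U\otimes A^j)^\bfG=H^j(\Gam,U),
\end{equation}
compatibly with cup products. In particular, the isotypic components of $A^j$ have finite dimension.

An equivariant function $a:\calH\to U$ is an element of $H^0(D,U)$. We write $\sum_H[H]\,a(H)\in H^2(\Gam,U)$ for its image under the Gysin map.

\begin{lem}\label{lem:Gysin}
The Gysin map is injective for all such $U$, hence also for $\calR$.
\end{lem}

\begin{proof}
The restriction of $\sum[H]\,a(H)$ to the component $\Gam_H\bs H$ is the product of $a(H)\in U^{\Gam_H}$ with the first Chern class of the normal bundle. The normal bundle is negative, and $U^{\Gam_H}$ is a direct summand of the $\Gam_H$-module $U$.
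\end{proof}

Let $\calZ\subset A^2$ be the image of the Gysin map. By the lemma, we can define $\ev_H:\calZ\to\bbC$ by sending the class of $a$ to the value of $a(H)\in\calR$ at $1\in\bfG$. We put $\ev_H=0$ if $H\notin\calH$.

\begin{defn}
A $\bfG$-invariant tensor $T\in(A^1)^{\otimes2r}$ is \emph{flat} if, for each $1\le j<2r$, the cup product of the factors $j$ and $j+1$ sends $T$ into
\[
(A^1)^{\otimes(j-1)}\otimes\calZ\otimes(A^1)^{\otimes(2r-j-1)}.
\]
Multiplying the factors in consecutive pairs then gives an element of $\calZ^{\otimes r}$. Its image under $\ev_{H_1}\otimes\cdots\otimes\ev_{H_r}$ is denoted $T(H_1,\dots,H_r)$.
\end{defn}

\subsection{From flat tensors to representations}

The argument for the next lemma is Toledo's \cite{Toledo}.

\begin{lem}\label{lem:Kahler}
If $n\ge3$, there is a smooth projective $Z\subset X\ssm D$ with $\pi_1(Z)=\Pi$.
\end{lem}

\begin{proof}
Let $\lambda$ be the ample line bundle on $X$ defined by the tautological negative line. Pairing with a normal vector to $H$ is a $\Gam_H$-invariant section of $\lambda^{-1}$ with divisor $H$. Thus $\lambda\otimes\calO(D)$ is trivial near $D$. By \cite{Grauert} the components of $D$ contract to points of a compact complex space $X^*$, and $\lambda\otimes\calO(D)$ descends to $X^*$.

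Multiply sections of powers of $\lambda$ by powers of the canonical section of $\calO(D)$. On any irreducible subvariety of $X^*$ of positive dimension, some such section vanishes somewhere but not identically. By Grauert's criterion \cite[\S3]{Grauert}, $X^*$ is projective. A general hyperplane section $Z$ misses the image of $D$, and the Lefschetz theorem for smooth quasiprojective varieties \cite[II.5.1]{GM} gives $\pi_1(Z)=\Pi$.
\end{proof}

\begin{prop}\label{prop:Rep}
Suppose $n\ge3$ and let $T\in(A^1)^{\otimes2r}$ be flat and nonzero. There are finite-dimensional $\bfG$-modules $U_0,\dots,U_{2r}$, with $U_0=U_{2r}=\bbC$, and a representation $\rho$ of $\Pi$ on $U=\bigoplus U_j$ such that:
\begin{enumerate}
\item $\rho$ is block upper triangular, with diagonal blocks the $\Gam$-modules $U_j$;
\item for $f\in\calF$, the operator $\rho(f)-1$ lowers degree by at least two;
\item for any meridians $\mu_{H_1},\dots,\mu_{H_r}$, the map
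\[
(\rho(\mu_{H_1})-1)\cdots(\rho(\mu_{H_r})-1):U_{2r}\lra U_0
\]
is $\pm T(H_1,\dots,H_r)$, with a sign independent of the $H_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U_j\subset(A^1)^{\otimes j}$ consist of the contractions of $T$ with linear forms on the last $2r-j$ factors. Then $U_j\subset U_{j-1}\otimes A^1$. By \eqref{eq:Coeff} these inclusions define a class $\alpha\in H^1(\Gam,\End U)$ that lowers degree by one. Flatness says that
\[
\alpha\cup\alpha=\sum_H[H]\,x_H
\]
for operators $x_H$ lowering degree by two, and by construction $x_{H_1}\cdots x_{H_r}$ sends $T\in U_{2r}$ to $T(H_1,\dots,H_r)\in U_0$. In particular $\alpha\cup\alpha$ vanishes on the variety $Z$ of Lemma~\ref{lem:Kahler}.

The local systems $U_j$ on $Z$ are semisimple. Hence their flat connection splits as $\nabla=D'+D''$, and a form that is $D'$-closed, $D''$-closed, and lies in $\operatorname{im}D'+\operatorname{im}D''$ lies in $\operatorname{im}D''D'$ \cite[\S\S1--2]{Simpson}. Let $\beta_1$ be the harmonic representative of $\alpha$ on $Z$. For $q\ge2$ we solve
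\[
\nabla\beta_q=-\sum_{0<a<q}\beta_a\wedge\beta_{q-a},\qquad\beta_q\in\operatorname{im}D',
\]
with $\beta_q$ lowering degree by $q$. This is possible because the right side is closed for $\nabla$ and $D'$, is $\nabla$-exact when $q=2$, and is $D'$-exact when $q>2$. Let $\rho$ be the holonomy of the flat connection $\nabla+\sum\beta_q$.

Write $\rho=(1+a_1+a_2+\cdots)\rho_0$, where $\rho_0$ is the diagonal part and $a_q$ lowers degree by $q$. The cocycle $a_1$ represents the pullback of $\pm\alpha$. Coboundaries factor through $\Gam$, so $a_1$ does too, which proves (2). Next, the coboundary of $a_2$ is $-a_1\cup a_1$. Thus $a_2|_\calF$ is an equivariant homomorphism whose transgression to $H^2(\Gam,\End U)$ is $\pm\alpha\cup\alpha$. The abelianization of $\calF$ has a basis consisting of one meridian for each $H$, and in these terms transgression is the Gysin map, up to sign. Lemma~\ref{lem:Gysin} gives $a_2(\mu_H)=\pm x_H$, and (3) follows.
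\end{proof}

\subsection{Constant terms and Lie polynomials}\label{ssec:Trees}

Let $f(w_1,\dots,w_r)$ be a rational function, homogeneous of degree zero, with poles only along the hyperplanes $w_j=0$ and $w_j=w_l$. Let $y_1,\dots,y_r$ be noncommuting variables. For a permutation $\pi$, put $y_\pi=y_{\pi(1)}\cdots y_{\pi(r)}$ and let $\ip{f,y_\pi}$ be the constant term of the Laurent expansion of $f$ in the region $|w_{\pi(1)}|<\cdots<|w_{\pi(r)}|$. We extend this pairing linearly.

Suppose that the two-element subsets of $\{1,\dots,r\}$ have been given distinct weights. Split $\{1,\dots,r\}$ into two parts that separate its heaviest pair, do the same in each part, and continue down to singletons. We call the sets that get split \emph{clusters}, and we call the set $\calT$ of their heaviest pairs an \emph{admissible tree}. It is a spanning tree. Each cluster spans a subtree and is split by deleting its heaviest edge, so $\calT$ determines the clusters. The successive splittings define a Lie monomial $\ell_\calT$ in $y_1,\dots,y_r$, up to sign. These trees are the sets without broken circuits familiar from arrangement theory \cite[\S3.1]{OT}. By induction, for $r\ge2$ their number is
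\[
\sum_{a=1}^{r-1}\binom{r-2}{a-1}(a-1)!\,(r-a-1)!=(r-1)!.
\]

\begin{lem}\label{lem:Trees}
Let $\calT$ be admissible. Let $n_{jl}=n_{lj}$ be integers such that $n_{jl}\ge0$ for $\{j,l\}\notin\calT$, and
\begin{equation}\label{eq:Balance}
\sum_{j\in S',\,l\in S''}n_{jl}=-1
\end{equation}
for the splitting $S'\sqcup S''$ of each cluster. Suppose that $f=u\prod_{j<l}(w_j-w_l)^{n_{jl}}$ is homogeneous of degree zero, where $u$ is a Laurent polynomial with $u(1,\dots,1)\ne0$. Then for admissible $\calT'$ we have $\ip{f,\ell_{\calT'}}\neq0$ if and only if $\calT'=\calT$. Moreover, the $\ell_\calT$ form a basis for the multilinear Lie polynomials in $y_1,\dots,y_r$.
\end{lem}

\begin{proof}
If $\{j,l\}$ is a cluster of $\calT$, then $n_{jl}=-1$. Pairing $f$ with an expression containing $[y_j,y_l]$ is, up to sign, the same as pairing the residue of $f\,dw_j/w_j$ at $w_j=w_l$ with the expression in which $y_l$ replaces $[y_j,y_l]$. This residue satisfies \eqref{eq:Balance} for the remaining clusters. By induction, $\ip{f,\ell_\calT}=\pm u(1,\dots,1)$.

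Since $f$ has a pole along $w_j=w_l$ only if $\{j,l\}\in\calT$, the number $\ip{f,y_\pi}$ depends only on the orientation that $\pi$ gives to the edges of $\calT$. So if $\ip{f,\ell_{\calT'}}\ne0$, then the two parts of each cluster of $\calT'$ are joined by an edge of $\calT$. Therefore each cluster $S$ of $\calT'$ spans a subtree of $\calT$. For $j,l\in S$, the path from $j$ to $l$ in $\calT$ contains the heaviest pair of the smallest $\calT$-cluster containing $j$ and $l$. It follows that the heaviest pair in $S$ is an edge of $\calT$, and so $\calT'=\calT$.

The functions $\prod_{\{j<l\}\in\calT}w_j/(w_j-w_l)$ now show that the $\ell_\calT$ are linearly independent. The space of multilinear Lie polynomials has dimension $(r-1)!$.
\end{proof}

\section{Arithmetic lattices and theta series}\label{sec:Theta}

\subsection{Lattices of Gaussian type}\label{ssec:Lattices}

Let $F$ be a totally real field of degree $d\ge2$, let $E=F(i)$, and let $\tau_1,\dots,\tau_d$ be the complex embeddings of $E$ that fix $i$. Let $V$ be an $E$-vector space of dimension $n+1$ with a hermitian form $\ip{\ ,\ }$ that has signature $(n,1)$ at $\tau_1$ and is positive definite at the other $\tau_j$. Then $\bbB^n$ is the space of negative lines in $V_{\tau_1}$. Fix an $\calO_E$-lattice $L\subset V$ with $\ip{L,L}\subset2\calO_E$, and for $N\ge3$ put
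\[
\Gam(N)=\{\gamma\in\SU(V):(\gamma-1)L\subset NL\}.
\]
A torsion-free lattice $\Gam<\PU(n,1)$ is of \emph{Gaussian type} if it contains the image of such a group $\Gam(N)$.

The hyperplanes lying over totally geodesic divisors are the $H_v=v^\perp$ for $v\in V$ with $\tau_1\ip{v,v}>0$; see \cite[\S3.3]{ST}. We normalize the metric so that two disjoint hyperplanes with unit normals $e,e'\in V_{\tau_1}$ are at distance $\cosh^{-1}|\ip{e,e'}|$.

We also regard $V$ as a hermitian space over $\bbQ(i)$, with the form
\[
(x,y)=\sum_j\tau_j\ip{x,y}.
\]
On $V_\bbR=\bigoplus V_{\tau_j}$ this form has exactly one negative direction. Let $\bfG$ be the complexification of $\SU(V_\bbR)$.

Given $v_1,\dots,v_r\in L$ that are positive at $\tau_1$, put
\[
\Sigma_j=\{v\in v_j+NL:\ip{v,v}=\ip{v_j,v_j}\},\qquad
\calH_N=\{H_v:v\in\Sigma_1\cup\dots\cup\Sigma_r\}.
\]

\begin{lem}\label{lem:Level}
Let $R\ge0$, and suppose that any two of the $H_{v_j}$ are equal or at distance greater than $R$. Let $\calS$ be a finite set of hyperplanes. For all sufficiently divisible $N$:
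\begin{enumerate}
\item if $v\in v_j+NL$ has $\tau_1\ip{v,v}\ge0$ and $(v,v)\le(v_j,v_j)$, then $v\in\Sigma_j$;
\item distinct members of $\calH_N$ are at distance greater than $R$;
\item if $v\in\Sigma_j$ and $H_v\in\calS$, then $v=v_j$;
\item if $v\in\Sigma_j$, then $H_v$ lies in the $\Gam$-orbit of $H_{v_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the algebraic integer $\ip{v,v}$ is bounded at every place and congruent to $\ip{v_j,v_j}$ modulo $N$, so the two are equal when $N$ is large. Likewise, if $v\in\Sigma_j$ and $v'\in\Sigma_l$ have hyperplanes within distance $R$, then $\ip{v,v'}$ is bounded, hence equals $\ip{v_j,v_l}$. The two pairs then have the same Gram matrix. By hypothesis it must be singular, and $H_v=H_{v'}$ because $V$ is anisotropic. For (3), a line contains only finitely many vectors of $L$ of given norm.

For (4), let $K$ be the closure in $\SU(V)(\bbA_f)$ of a group $\Gam(N_0)$ mapping into $\Gam$. The orbit $Kv_j$ is open among adelic vectors of the same norm, so it contains $\Sigma_j$ for suitable $N$. By Witt's theorem $v=\gamma v_j$ for a rational $\gamma\in\SU(V)$. Strong approximation holds for $\SU(v_j^\perp)$ since $n\ge2$, and it allows us to take $\gamma\in K$.
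\end{proof}

The stabilizer of $H_v$ in $\Gam(N)$ multiplies $v$ by a root of unity congruent to $1$ modulo $N$, so it fixes $v$. With the Borel density theorem, this shows that $\calH_N$ and any finite index subgroup of $\Gam(N)$ satisfy the assumptions of \S\ref{ssec:Setting}.

\subsection{Theta classes with coefficients}\label{ssec:Classes}

Until the end of \S\ref{sec:Residues} we assume that $n\ge3$ is odd, and we write $\dim_\bbC V_\bbR=2\nu$. The spaces $A^j$ are formed with a congruence subgroup small enough to fix the finitely many Schwartz functions in use.

Let $W$ be a finite-dimensional $\bbQ(i)$-vector space with a $\bbQ$-bilinear symplectic form invariant under $i$. Its isometry group is a unitary group $\U(W)$, whose complexified Lie algebra we call $\frg$. The space $\bbW=V\otimes_{\bbQ(i)}W$ is symplectic: an orthogonal basis $(f_a)$ of $V$ makes it the sum of copies of $W$ scaled by the $(f_a,f_a)$. Let $S_\infty\otimes S_f$ be the adelic Weil representation for $\bbW$, and let $\Theta$ be its theta functional. Since $\dim V$ is even, we can use the splitting of $\SU(V)\times\U(W)$ attached to the trivial character \cite{Kudla}. Then $\Theta$ is invariant under rational points, and all these objects are multiplicative for orthogonal sums in $W$.

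The Weyl algebra $\calW$ of $\bbW_\bbC$ acts on $S_\infty$, the group $\bfG$ acts algebraically on $\calW$, and $\frg$ acts on $S_\infty$ through the quadratic map $\omega:\frg\to\calW^\bfG$.

Let $\calD_W$ be the domain of polarized complex structures $J$ on $W_\bbR$ that commute with $i$. Put
\[
\frl_J=\ker\big(\bbW_\bbC\to(\bbW_\bbR,J)\big),\qquad
\calM_J=\calW/\calW\frl_J,\qquad
\calL_J=\det(W_\bbR,J)^{\otimes\nu}.
\]
We choose the sign of the central character so that $\frl_J$ would annihilate a Gaussian if $V$ were positive definite. These three objects depend only on the Hodge filtration of $J$. They extend to the compact dual of $\calD_W$, equivariantly for $\U(W)(\bbC)$. The stabilizer $\frq_J\subset\frg$ of the filtration acts on $1\in\calM_J$ by half its trace on $\bbW_\bbC/\frl_J$, which is its character on $\calL_J$. Note that $\calL^{-1}$ is the $\nu$th power of the Hodge line bundle.

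A base point in $\bbB^n$ gives a decomposition $V_\bbR=V_+\oplus V_-$. Let $\Omega_J\subset S_\infty$ be the line of Gaussians for the complex structure that is $J$ on $V_+\otimes W$ and $-J$ on $V_-\otimes W$. The stabilizer of $J$ in $\U(W)(\bbR)$ acts on $\Omega_J$ by $\det^{\nu-1}$. We may therefore fix an isomorphism of homogeneous bundles
\[
\calL_J\cong\Omega_J\otimes\det(W_\bbR,J).
\]
The right side is canonically multiplicative for ordered orthogonal sums, and we use it to factor $\calL_J$ below.

\medskip\noindent\emph{Lines.} Suppose $\dim W=1$. An orthonormal basis of $V_\bbR$, with index $0$ for $V_-$, and a vector $e\in W_\bbR$ give bases $c_a$ of $\overline{\frl}_J$ and $d_a$ of $\frl_J$ with $[d_a,c_b]=\delta_{ab}$. Here $c_a$ is $J$-linear in $e$. A vector $\Omega\in\Omega_J$ is killed by $c_0$ and by $d_a$ for $a\ge1$. The complexified tangent space to the ball of $V_\bbR$ has a basis $E_{a0},E_{0a}$, $a\ge1$, acting as $c_ad_0$ and $c_0d_a$. For $l=\Omega\otimes e\in\calL_J$, define an $\SU(V_\bbR)$-equivariant $1$-form $\kappa(l)$ with values in $S_\infty$ by
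\[
\kappa(E_{a0})=c_a\Omega,\qquad\kappa(E_{0a})=0 .
\]
It is closed, because $c_ad_0c_b\Omega$ is symmetric in $a,b\ge1$ and $c_0d_bc_a\Omega=0$. Also define an equivariant function $\eta$ with values in $\Hom(\frl_J,S_\infty)$ by setting $\eta(d_0)=\Omega$ and $\eta(d_a)=0$ for $a\ge1$ at the base point. From $[E_{a0},d_b]=-\delta_{ab}d_0$ and $[E_{0a},d_b]=-\delta_{0b}d_a$ we get
\begin{equation}\label{eq:Exact}
x\cdot\kappa=d\eta(x)\qquad(x\in\frl_J).
\end{equation}

\medskip\noindent\emph{Planes.} By a \emph{plane} we mean a two-dimensional $W$ with a nonzero \emph{isotropic} vector, that is, a vector $e$ orthogonal to $ie$. For such $W$, each $J$ splits $W_\bbR$ into the two lines on which $J=\pm i$. We put $\kappa(l_1\otimes l_2)=\kappa(l_1)\wedge\kappa(l_2)$. This does not depend on the order of the lines, as both the wedge product and the determinant change sign. The analogue of \eqref{eq:Exact} follows from the case of lines.

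\medskip
For a line or a plane, and for $\varphi\in S_f$, $m\in\calW$, and $l\in\calL_J$, the expression
\[
\bfG\ni g\longmapsto\Theta\big((g\cdot m)\kappa(l)\otimes\varphi\big)
\]
restricts to a closed equivariant $\calR$-valued form on $\bbB^n$. By \eqref{eq:Exact} its class depends only on the image of $m$ in $\calM_J$. We obtain a $\bfG$-equivariant map
\[
\vartheta_{J,\varphi}:\calM_J\otimes\calL_J\lra A^{\dim W}.
\]

An isotropic vector $e$ in a plane gives a Schr\"odinger model on functions of $v\in V$, and identifies $\calD_W$ with the upper half plane, with coordinate $\tau$. Let $l_\tau$ be the translation invariant holomorphic frame of $\calL$. The module $\calM_\tau$ is freely generated by $1$ over the ring of polynomials $p$ on the real vector space $V_\bbR$. Define $p^v\in\calR$ by $p^v(g)=(g\cdot p)(v)$. Then, up to a nonzero constant,
\begin{equation}\label{eq:KM}
\vartheta_{\tau,\varphi}(p\otimes l_\tau)=\sum_{v\in V}\varphi(v)\,[H_v]\,p^v\,e^{\pi i\tau(v,v)} .
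\end{equation}
Here $[H_v]=0$ if $v$ is negative at $\tau_1$, and $[H_0]$ is a multiple of the K\"ahler class. In particular only exponents $(v,v)\ge0$ occur.

Indeed, $\kappa$ is the Kudla--Millson form \cite{KM1}, \cite[\S5]{BMM}. Thus $\kappa(l_\tau)$ is a constant multiple of $\varphi^0(\sqrt{\operatorname{Im}\tau}\,v)\,e^{\pi i\tau(v,v)}$, where $\varphi^0(v)$ is the Gaussian Thom form of $H_v$ \cite{KM2}. As $t\to\infty$, the form $\varphi^0(tv)$ tends to the current of integration over $H_v$, or to zero if $v$ is negative at $\tau_1$. Its $t$-derivative is the differential of an equivariant form with Gaussian decay. This decay allows summation against the polynomial weights $p^v$, which gives \eqref{eq:KM}; compare \cite{FM}.

For an isotropic vector $e$ in any $W$, the subgroup $V(\bbA_f)\otimes e$ of the Heisenberg group is commutative, with characters indexed by $V(\bbA_f)$. The \emph{$e$-support} of $\varphi\in S_f$ is the set of characters occurring in $\varphi$. For a plane it is the usual support in the Schr\"odinger model.

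\subsection{Formal theta series along product loci}

Let $P$ be an ordered orthogonal decomposition $W=W_1\oplus\dots\oplus W_q$ into lines and planes. Put
\[
\calD_P=\prod_b\calD_{W_b}\subset\calD_W,\qquad A_P=\bigotimes_bA^{\dim W_b}.
\]
Fix $\varphi\in S_f$. For $J\in\calD_P$, the maps of \S\ref{ssec:Classes} combine to give $\vartheta_J:\calM_J\otimes\calL_J\to A_P$. The space $U(\frg)\otimes_{U(\frq_J)}\calL_J$ consists of the holomorphic distributions supported at $J$ that act on sections of $\calL^{-1}$. Therefore
\begin{equation}\label{eq:Jet}
\xi\otimes l\longmapsto\vartheta_J\big(\omega(\xi)1\otimes l\big)
\end{equation}
is an infinite jet at $J$ of a section of $\calL^{-1}$ with values in $A_P^\bfG$. The coefficients $\calR$ are needed precisely to define its derivatives normal to $\calD_P$.

\begin{prop}\label{prop:Formal}
The jets \eqref{eq:Jet} come from a holomorphic section $\Phi_P$ of $\calL^{-1}\otimes A_P^\bfG$ on the formal neighborhood of $\calD_P$. It is natural under rational isometries of $(W,P,\varphi)$, and to any finite order it takes values in a finite-dimensional space. Moreover:
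\begin{enumerate}
\item If $P'$ arises from $P$ by splitting a plane into two lines, then the cup product of these two factors sends $\Phi_{P'}$ to the restriction of $\Phi_P$.

\item Choose an isotropic vector $e_b$ in each plane $W_b$. Take coordinates $(\tau_b,y)$ with $\calD_P=\{y=0\}$, in which the unipotent group fixing $e_b$ in $\U(W_b)(\bbC)$ translates $\tau_b$, and take a frame of $\calL$ invariant under these groups. Then each Taylor coefficient of $\Phi_P$ in $y$ is a Fourier series
\[
\sum_{\mu\ge0}c_\mu\exp\Big(\pi i\sum_b\mu_b\tau_b\Big).
\]
In the factor belonging to a plane $W_b$, the coefficient $c_\mu$ involves only the $[H_v]$ with $(v,v)=\mu_b$ and $v$ in the $e_b$-support of $\varphi$.

\item Suppose that all $W_b$ are planes. Let $B$ be the period matrix for the $A$-cycles $e_b,ie_b$, let $B[v]$ be the quadratic form it induces on $V^q$, and let $\Lambda_0$ be the wedge product of the normalized differentials. Then
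\[
\Phi_P=\mathrm{const}\cdot\Lambda_0^\nu\sum_{v\in V^q}\varphi(v)\,[H_{v_1}]\otimes\dots\otimes[H_{v_q}]\,e^{\pi iB[v]} .
\]
The exponential is expanded in the off-diagonal blocks of $B$, and polynomials in $v_b$ are read as in \eqref{eq:KM}. The constant is nonzero, and is the same for all $P$ adapted to the same set of vectors $e_b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y\in\bigoplus_b\mathfrak u(W_b)$ and $h_t=\exp(tY)$. On each factor, the form $(h_tm)\kappa(h_tl)$ is the translate of $m\kappa(l)$ by $h_t$ in the Weil representation. Hence
\[
\frac{d}{dt}\Big|_{t=0}\vartheta_{h_tJ}(h_tm\otimes h_tl)=\vartheta_J(\omega(Y)m\otimes l).
\]
So differentiating the family of jets along $\calD_P$ agrees with differentiating each jet formally. In coordinates, this says that the normal Taylor coefficients are holomorphic functions on $\calD_P$, and that the remaining coefficients of the jets are their derivatives. Thus $\Phi_P$ exists. Naturality follows from the invariance of $\Theta$, and finite dimensionality from \eqref{eq:Coeff}. Part (1) holds because $\kappa$ and $\Theta$ are multiplicative.

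For (2), a Taylor coefficient in $y$ is the value of $\Phi_P$ on the translates of a fixed distribution. The translations fix the Weyl algebras of the lines and the operators of multiplication by polynomials in the $v_b$. The corresponding element of $\calM_J$ is therefore given by polynomials independent of the $\tau_b$, and \eqref{eq:KM} applies.

For (3), translation of $B$ in a direction $B'$ acts through $\omega$ as multiplication by $\pi iB'[v]$ and preserves $\Lambda_0$. The formula again follows from \eqref{eq:KM}. Two decompositions adapted to the same vectors differ by a real translation and a permutation of the planes, and these do not change the constant.
\end{proof}

\section{Residues on a family of hyperelliptic curves}\label{sec:Residues}

The goal of this section is the following construction of flat tensors.

\begin{thm}\label{thm:Tensor}
For each $r\ge1$ there are a positive integer $C$ and signs $\epsilon_{jl}$, depending only on $r$, with the following property. Let $v_1,\dots,v_r$, $\calS$, and $N$ be as in Lemma~\ref{lem:Level}. Put $m_j=(v_j,v_j)$ and $m=\max m_j$, and for $j<l$ choose integers
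\[
n_{jl}\ge2\epsilon_{jl}\operatorname{Re}(v_j,v_l)+C(m+\nu).
\]
Then there are a Laurent polynomial $u$ with $u(1,\dots,1)\neq0$, for which $f=u\prod_{j<l}(w_j-w_l)^{n_{jl}}$ is homogeneous of degree zero, and a flat tensor $T$ for $\calH_N$ and a congruence subgroup of $\Gam(N)$, such that
\[
T(H_1,\dots,H_r)=\sum_\pi\ip{f,y_\pi}\qquad(H_1,\dots,H_r\in\calS).
\]
The sum is over the permutations $\pi$ with $H_{v_{\pi(j)}}=H_j$ for all $j$.
\end{thm}

\subsection{The family}\label{ssec:Family}

Put $k=2r$, and let $\calA\subset\bbC^k$ be the union of the hyperplanes $s_a=0$ and $s_a=\zeta s_b$, where $a\ne b$ and $\zeta^4=1$. For $s\notin\calA$, the curve
\[
C_s:\quad y^2=x\prod_{a=1}^k(x^2-s_a^4)
\]
has genus $k$. The automorphism $(x,y)\mapsto(-x,iy)$ makes $W=H_1(C_s,\bbQ)$ a space of dimension $k$ as in \S\ref{ssec:Classes}. The substitution $(x,y)\mapsto(z^2x,z^{2k+1}y)$ identifies $C_s$ with $C_{zs}$, so the family descends to $(\bbC^k\ssm\calA)/\bbC^\times$. The form $\Lambda=\bigwedge_{a<k}x^a\,dx/y$ is a homogeneous frame of the Hodge line bundle over $\bbC^k\ssm\calA$.

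Let $\bfP$ be the permutohedral compactification of $(\bbC^\times)^k/\bbC^\times$; see \cite{LM}. It is a smooth projective toric variety with one chart for each permutation $\sigma$, with coordinates
\[
z_a=s_{\sigma(a)}/s_{\sigma(a+1)}\qquad(1\le a<k).
\]
Its strata correspond to ordered partitions of $\{1,\dots,k\}$, which sort the $s_a$ by order of magnitude. Let $\Delta\subset\bfP$ be the closure of the union of the loci $s_a^4=s_b^4$.

At a point of a stratum outside $\Delta$, the curve degenerates to a chain of the curves $y^2=x\prod_{a\in S}(x^2-s_a^4)$, one for each part $S$. One sees each component by rescaling $x$ and $y$ by monomials in $s$, and their genera add up to $k$. Thus the degeneration has compact type and trivial local monodromy on homology. The variation of Hodge structure $W$ extends to $\bfP\ssm\Delta$, and along each stratum it splits orthogonally according to the parts, compatibly with specialization.

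We use only strata whose parts have one or two elements. Their closures are products of copies of $\bbP^1$, with coordinates $s_a/s_b$ for the parts $\{a,b\}$, and they meet $\Delta$ transversally where $s_a/s_b=\zeta$. There the curve acquires two nodes, with vanishing cycles $e$ and $ie$. If $t$ is a local equation for this branch of $\Delta$, each node has the form $\xi\xi'=t^2$. So a part with two elements contributes a plane, the stratum defines a decomposition $P$, and the period map sends it into $\calD_P$.

Use the vanishing cycles as the isotropic vectors in Proposition~\ref{prop:Formal}(2). By the nilpotent orbit theorem \cite{Schmid}, the coordinates $y$ extend holomorphically across $\Delta$, and for each degenerating plane
\begin{equation}\label{eq:Cusp}
e^{\pi i\tau}=t\cdot(\text{holomorphic unit}).
\end{equation}
The differentials $x^a\,dx/y$ remain a basis of the dualizing differentials on the nodal curves $C_s$. Hence the ratio of $\Lambda^\nu$ to the invariant frame of $\calL^{-1}$ is meromorphic, with zeros and poles only on the toric boundary.

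\subsection{The totally degenerate locus}

Use the linear coordinates $w_j=s_{2j}$ and $t_j=s_{2j-1}-s_{2j}$ on $\bbC^k$. Let $\Xi$ be the product of the linear forms defining $\calA$ other than $t_1,\dots,t_r$, and put
\[
Y=\{t_1=\dots=t_r=0,\ \Xi\ne0\},\qquad
\delta=\Big(\sum_{\ell\mid\Xi}|\ell|^{-2}\Big)^{-1/2}.
\]
For nonempty $I\subset\{1,\dots,r\}$, let $t_I=(t_j)_{j\in I}$, and let $\delta_I$ be the function $\delta$ evaluated after setting $t_I=0$. For a small $c_0>0$ depending on $r$, consider the tube
\[
\calU_I=\{s\notin\calA:|t_I|<c_0\delta_I\}.
\]
We write $\calU_j$ when $I=\{j\}$, and $\calU_0$ when $I=\{1,\dots,r\}$.

On $\calU_j$ the branch points $s_{2j-1}^2$ and $s_{2j}^2$ are much closer to each other than to the other branch points. A small loop around them lifts to a vanishing cycle $e_j$, well defined up to sign. Over $Y$ the curve is rational, with parameter $\xi=\sqrt x$, and its nodes identify $w_j$ with $-w_j$ and $iw_j$ with $-iw_j$. Taking $e_j$ to be the loop around $\xi=w_j$ makes all the $e_j$ single valued on $\calU_0$. The monodromy over $\calU_0$ therefore translates the period matrix $B$ by integral matrices. Let $v=(v_1,\dots,v_r)$. Since $\ip{L,L}\subset2\calO_E$, the function $e^{\pi iB[v]}$ is single valued on $\calU_0$.

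\begin{lem}\label{lem:Limit}
The function $(\Lambda_0/\Lambda)^\nu e^{\pi iB[v]}\prod t_j^{-m_j}$ extends holomorphically across $Y$. Its restriction to $Y$ is a nonzero constant times a product of integral powers of the $w_j$ and the $w_j-\zeta w_l$. The exponent of $w_j-w_l$ is $2\epsilon_{jl}\operatorname{Re}(v_j,v_l)+O(m+\nu)$, where the signs $\epsilon_{jl}$ and the implied constant depend only on $r$.
\end{lem}

\begin{proof}
Let $B_{jl}$ and $B'_{jl}$ be the entries of $B$ indexed by $(e_j,e_l)$ and $(ie_j,e_l)$. As $B$ is symmetric and invariant under $i$,
\[
B[v]=\sum_jm_jB_{jj}+2\sum_{j<l}\big(\operatorname{Re}(v_j,v_l)B_{jl}\pm\operatorname{Im}(v_j,v_l)B'_{jl}\big).
\]
We apply the classical degeneration formulas \cite[Ch.~III]{Fay}. The normalized differential for $e_j$ tends to $\frac1{2\pi i}\,d\log\frac{\xi-w_j}{\xi+w_j}$, and the $B$-cycle dual to $e_l$ becomes a path joining $-w_l$ and $w_l$. So on $Y$, up to constant factors,
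\[
e^{2\pi iB_{jl}}=\Big(\frac{w_l-w_j}{w_l+w_j}\Big)^{\pm2},\qquad
e^{2\pi iB'_{jl}}=\Big(\frac{w_l-iw_j}{w_l+iw_j}\Big)^{\pm2}\qquad(j\ne l).
\]
By the same formulas, $e^{\pi iB_{jj}}/t_j$ and $\Lambda_0/\Lambda$ restrict to rational functions without zeros or poles on $Y$. These depend only on $r$, and they occur to the powers $m_j$ and $\nu$.
\end{proof}

\subsection{Separating sheets}

We need to isolate certain sheets of a finite cover, at a cost that does not depend on the cover.

\begin{lem}\label{lem:Sheets}
Let $\widetilde U\to\bbC^k\ssm\calA$ be a finite unramified cover to which the action of $\bbC^\times$ lifts. Let $\calU'$ be a connected component of the preimage of $\calU_I$, and let $M\ge1$. There is a homogeneous regular function $G$ on $\widetilde U$, square integrable over bounded subsets of $\bbC^k$, such that
\[
|t_I|^{-M}\big(G-\mathbf 1_{\calU'}\,\Xi^{M+1}\big)
\]
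is square integrable over a neighborhood of every point with $t_I=0$ and $\Xi\neq0$.
\end{lem}

\begin{proof}
Let $\chi$ be zero outside $\calU'$, and on $\calU'$ let it be a smooth cutoff in $|t_I|/\delta_I$ that equals $1$ near zero. On the support of $\bar\partial\chi$ the quantities $|t_I|$, $\delta_I$, and $\delta$ are comparable, and $|\bar\partial\chi|=O(1/\delta)$. Since $\Xi/\delta$ is bounded by a polynomial in $|s|$, so is $|t_I|^{-M}\,\Xi^{M+1}\bar\partial\chi$.

The manifold $\widetilde U$ is Stein and is locally isometric to $\bbC^k$. H\"ormander's theorem \cite[Ch.~VIII]{Demailly} therefore gives $\psi$ with
\[
\bar\partial\psi=\Xi^{M+1}\bar\partial\chi,\qquad\int|\psi|^2\,|t_I|^{-2M}(1+|s|^2)^{-M'}<\infty
\]
for some $M'$. Averaging over the circle, we may assume that $\psi$ has the same character as $\Xi^{M+1}$. Then $G=\chi\,\Xi^{M+1}-\psi$ is holomorphic of moderate growth, so it is regular and homogeneous.
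\end{proof}

Near a general point of a hyperplane $\ell=0$ of $\calA$, a square integrable holomorphic function on $\widetilde U$ is $O(1/|\ell|)$, by the mean value inequality. On a sheet that is unramified there, it extends holomorphically.

\subsection{Proof of Theorem~\ref{thm:Tensor}}

\emph{Definition of the tensor.} Take a base point in $\calU_0$ close to $Y$. In the Schr\"odinger model given by $e_1,\dots,e_r$, let $\varphi$ be the characteristic function of $\prod_j(v_j+N\widehat L)$. It has finite orbit under the monodromy of $W$, and its stabilizer defines a finite unramified cover of $\bfP\ssm\Delta$. Let $\widetilde U$ be the pullback of this cover to $\bbC^k\ssm\calA$. For $0\le j\le r$, let $\calU_j'$ be the component over $\calU_j$ containing the base point.

Integral translations of $B$ fix $\varphi$, so $\calU_0'$ maps isomorphically to $\calU_0$. On $\calU_j'$, $j\ge1$, the continuation of $\varphi$ has $e_j$-support in $\pm(v_j+N\widehat L)$. Consequently it is fixed by the local monodromy around $t_j=0$. We call the local sheets along $t_j=0$ that lie in $\calU'_j$ \emph{polar}. They are unramified.

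Apply Lemma~\ref{lem:Sheets} to each $\calU'_j$ with $M=m+r+2$, and call the result $G_j$. Put
\[
G=h(w)\,\Xi^{r+1}\,G_0\prod_{j=1}^r\frac{G_j}{t_j^{m_j+1}} .
\]
Here $h$ is a homogeneous Laurent polynomial, to be chosen at the end, whose degree makes $G/\Lambda^\nu$ invariant under $\bbC^\times$. On a polar sheet, $G$ has a pole of order at most $m_j+1$ along $t_j=0$. On every other sheet, along every component of $\Delta$, it is bounded. Indeed, along the factors of $\Xi$ this is ensured by $\Xi^{r+1}$, and along $t_j=0$ by the estimate $G_j=O(|t_j|^{M-1})$.

Consider a stratum as in \S\ref{ssec:Family}. On each sheet over it, pull back $\Phi_P$ by the period map, multiply by $G/\Lambda^\nu$, and sum over the sheets. The result is a formal Laurent series, with finite order poles, in the toric coordinates normal to the stratum. Its constant term is a function on the closure of the stratum with values in a finite-dimensional subspace of $A_P^\bfG$. This function is rational, by Proposition~\ref{prop:Formal}(2) and \eqref{eq:Cusp}. At the fixed point $\sigma$ it is a tensor $T_\sigma\in((A^1)^{\otimes k})^\bfG$, and we define
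\[
T=\sum_\sigma\operatorname{sgn}(\sigma)\,T_\sigma .
\]

\medskip\noindent\emph{Flatness.} Fix $1\le a<k$, and pair each $\sigma$ with the permutation $\sigma'$ obtained by exchanging the entries in positions $a$ and $a+1$. These are the points $z_a=0$ and $z_a=\infty$ of an invariant curve. Let $f_\sigma(z_a)$ be the rational function attached to that curve. By Proposition~\ref{prop:Formal}(1), the cup product of the factors $a$ and $a+1$ sends $T_\sigma$ and $T_{\sigma'}$ to the constant terms of $f_\sigma$ at $0$ and $\infty$. By the residue theorem, it sends $T_\sigma-T_{\sigma'}$ to
\[
-\sum_{\zeta^4=1}\operatorname{Res}_{z_a=\zeta}f_\sigma\,\frac{dz_a}{z_a}.
\]

By Proposition~\ref{prop:Formal}(2) and \eqref{eq:Cusp}, the coefficients of $\Phi_P$ are bounded near $z_a=\zeta$, and the terms involving $[H_v]$ vanish to order at least $(v,v)$. So only polar sheets contribute to the residue. On a polar sheet for $t_j$, only vectors $v\in\pm(v_j+NL)$ with $(v,v)\le m_j$ contribute. By Lemma~\ref{lem:Level}(1), either $[H_v]=0$ or $\pm v\in\Sigma_j$. The relevant factor of the residue thus lies in $\calZ$, and $T$ is flat.

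\medskip\noindent\emph{The coefficients.} Now multiply the factors of $T$ in consecutive pairs. Apply the same argument, in each variable, to the strata $(\bbP^1)^r$ given by ordered partitions into pairs. We get a sum of iterated residues at the points where all $r$ coordinates are fourth roots of unity.

A sheet at such a point contributes only if it is polar in all $r$ variables. This forces the parts to be the pairs $\{2j-1,2j\}$, in some order $\pi$, and the point to lie in the closure of $Y$. The sheet is then unramified. By Lemma~\ref{lem:Level}(1), the pole in each $t_j$ is at most simple, so the residue involves only the restriction of $G\prod t_j^{m_j+1}$ to $Y$. Since $M\ge r$, Lemma~\ref{lem:Sheets} shows that $G_0$ vanishes over $Y$ on every unramified sheet except $\calU_0'$. On $\calU'_0$, all the $G_j$ restrict to $\Xi^{M+1}$.

We can now apply Proposition~\ref{prop:Formal}(3) on the sheet $\calU_0'$. Note that the product $\varphi(v)e^{\pi iB[v]}$ does not depend on the choice of $B$-cycles. The terms with nonzero residue are indexed by $\Sigma_1\times\dots\times\Sigma_r$. After applying $\ev_{H_1}\otimes\dots\otimes\ev_{H_r}$ with $H_j\in\calS$, Lemma~\ref{lem:Level}(3) leaves only $(v_1,\dots,v_r)$, and only those $\pi$ with $H_{v_{\pi(j)}}=H_j$. A permutation of the pairs is even, so all $\pi$ enter with the same sign. On $Y$, the coordinates normal to the stratum are the $w_{\pi(j)}/w_{\pi(j+1)}$.

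Hence, up to a common nonzero constant, the contribution of $\pi$ is the constant term of $h\Psi$ in the region $|w_{\pi(1)}|\ll\dots\ll|w_{\pi(r)}|$. Here $\Psi$ is the restriction to $Y$ of the function in Lemma~\ref{lem:Limit} multiplied by $\Xi^{(r+1)(M+2)}/(w_1\cdots w_r)$, and $h\Psi$ has degree zero. The exponent of $w_j-w_l$ in $\Psi$ is at most $2\epsilon_{jl}\operatorname{Re}(v_j,v_l)+C(m+\nu)$, for a suitable $C=C(r)$.

We may therefore choose $h$ to raise this exponent to $n_{jl}$, to cancel the poles of $\Psi$ along $w_j=\zeta w_l$ for $\zeta\neq1$, and to include a monomial factor giving it the required degree. Then $f=h\Psi$ has the form stated in the theorem, and rescaling $T$ removes the constant. \qed

\section{Proofs of Theorems~\ref{thm:Main} and \ref{thm:Main2}}\label{sec:Proofs}

We first detect one Lie polynomial at a time. Let $\Gam$, $D$, and $\calH$ be as in Theorem~\ref{thm:Main2}, with $n\ge2$ arbitrary.

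\begin{prop}\label{prop:Detect}
For each $r$ there is a constant $R(r)$, depending only on $r$, such that the following holds. Let $\calS\subset\calH$ be a finite set of hyperplanes at pairwise distance at least $R(r)$, with meridians $\mu_H$. Let $\ell\neq0$ be a homogeneous complex Lie polynomial of degree $r$ in variables $x_H$, $H\in\calS$. Then some finite index subgroup of $\Pi$ containing $\calF$ has a representation $\rho$, with algebraic integer eigenvalues, such that:
\begin{enumerate}
\item any product of $r+1$ operators $\rho(f)-1$ with $f\in\calF$ is zero;
\item $\ell$ does not vanish at $x_H=\rho(\mu_H)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Polarization.} Let $H_1,\dots,H_r$ be the letters, with repetition, of a word occurring in $\ell$. Substitute $x_H=\sum_{H_j=H}y_j$, and let $\tilde\ell$ be the multilinear part of the result. The coefficient of $y_\pi$ in $\tilde\ell$ is that of $x_{H_{\pi(1)}}\cdots x_{H_{\pi(r)}}$ in $\ell$. The specialization $y_j\mapsto x_{H_j}$ sends $\tilde\ell$ to a nonzero multiple of a multihomogeneous component of $\ell$.

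\medskip\noindent\emph{Choice of a tree.} Let $\mathbf n_j\in V_{\tau_1}$ be a unit normal to $H_j$. Put $K=2r^2$ and $K'=K^{2r^4}$. We can choose $\theta_j\in[1,K']$ so that any two of the weights
\[
\beta_{jl}=\theta_j\theta_l|\ip{\mathbf n_j,\mathbf n_l}|\qquad(j<l)
\]
differ by a factor of at least $K$. Indeed, if the $\log\theta_j$ are independent and uniform, each of the fewer than $r^4$ conditions fails with probability at most $2\log K/\log K'=r^{-4}$.

Using these weights and Lemma~\ref{lem:Trees}, write $\tilde\ell=\sum a_\calT\ell_\calT$. Choose $\calT$ such that $a_\calT\neq0$ and $\ell_\calT$ has nonzero specialization. Then no cluster of $\calT$ consists of copies of a single hyperplane. If $H_j=H_l$ we have $\beta_{jl}\le K'^2$, and otherwise $\beta_{jl}\ge\cosh R(r)$. So every edge of $\calT$, being heaviest in a cluster, has weight at least $\cosh R(r)$.

\medskip\noindent\emph{Choice of vectors.} Let $V'=V$ if $n$ is odd. If $n$ is even, let $V'$ be the orthogonal sum of $V$ and a totally positive line, and extend $L$ by an orthogonal summand. We apply Theorem~\ref{thm:Tensor} to $V'$.

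Since $\calT$ is a tree, we can rotate the $\mathbf n_j$ so that $\epsilon_{jl}\ip{\mathbf n_j,\mathbf n_l}$ is real and negative on every edge. The field $E$ is dense in $\bbC^d$. Hence $H_j$ has a normal vector in $V$ that is as close as we like to $\theta_j\mathbf n_j$ at $\tau_1$ and to $0$ at the other places. Multiply these vectors by a common integer $q$ with $q^2\ge\nu$ to get $v_j\in L$. Then $m+\nu\le3q^2K'^2$. Put $C'=3CK'^2+1$. The integers
\[
a_{jl}=2\epsilon_{jl}\operatorname{Re}(v_j,v_l)+C(m+\nu)
\]
satisfy $a_{jl}\le q^2(2\beta_{jl}+C')$ for all pairs, and $a_{jl}\le q^2(-2\beta_{jl}+C')$ on the edges of $\calT$.

Put $n_{jl}=\max(0,a_{jl})$ off $\calT$, and define $n_e$ for each edge $e$ by \eqref{eq:Balance}. The other pairs in the cluster split by $e$ have weight at most $\beta_e/K$, so
\[
n_e\ge-1-r^2q^2(2\beta_e/K+C')=-1-q^2(\beta_e+r^2C').
\]
This is at least $a_e$ provided that $\cosh R(r)\ge(r^2+1)C'+1$, and we take this as the definition of $R(r)$. Choose $N$ as in Lemma~\ref{lem:Level} for both $V$ and $V'$, with $\Gam(N)$ mapping into $\Gam$. Theorem~\ref{thm:Tensor} gives a function $f$ and a flat tensor $T$. By Lemma~\ref{lem:Trees},
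\begin{equation}\label{eq:Nonzero}
\ip{f,\tilde\ell}=a_\calT\ip{f,\ell_\calT}\ne0 .
\end{equation}
The left side is the value on $\ell$ of the linear form $x_{H'_1}\cdots x_{H'_r}\mapsto T(H'_1,\dots,H'_r)$. In particular $T\ne0$.

\medskip\noindent\emph{The representation.} Let $\calH'_N$ be the arrangement in the ball of $V'$. If one of its hyperplanes meets $\bbB^n$, then the projection to $V$ of its normal vector satisfies the hypothesis of Lemma~\ref{lem:Level}(1). Comparing norms shows that the normal vector lies in $V$. Thus $\calH_N'$ cuts out $\calH_N$ on $\bbB^n$, transversally, and $\calH_N\subset\calH$ by Lemma~\ref{lem:Level}(4).

It follows that a finite index subgroup of $\Pi$ containing $\calF$ maps to the group to which Proposition~\ref{prop:Rep} applies. Under this map $\mu_H$ goes to a meridian if $H\in\calH_N$, and to $1$ otherwise. Let $\rho$ be the pullback of the representation attached to $T$. Its diagonal blocks are algebraic representations evaluated on integral matrices, so its eigenvalues are algebraic integers. Assertions (1) and (2) follow from Proposition~\ref{prop:Rep} and \eqref{eq:Nonzero}.
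\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main2}]
Put $R_c=\max_{r\le c}R(r)$. Take a nonzero element of the free $c$-step nilpotent Lie algebra on $g$ generators, and apply Proposition~\ref{prop:Detect} to its lowest degree part $\ell$. By (1) of that proposition, the value of the given element at the $\log\rho(\mu_j)$ equals the value of $\ell$ at the $\rho(\mu_j)-1$, which is nonzero.

Induce $\rho$ to $\Pi$. As $\calF$ is normal, the restriction of the induced representation to $\calF$ is a sum of conjugates of $\rho|_\calF$. It is therefore unipotent and trivial on $\calF_{c+1}$. Eigenvalues remain integral, since every element has a power in the normal core of the inducing subgroup. The free nilpotent Lie algebra has finite dimension, so a finite direct sum of these induced representations satisfies (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $\gamma\in\Pi\ssm\calF_{c+1}$. If $\gamma\notin\calF$, it survives in the residually finite group $\Gam$. Otherwise $\gamma\in\calF_r\ssm\calF_{r+1}$ for some $r\le c$. Two meridians of one hyperplane are conjugate in $\calF$. So, modulo $\calF_{r+1}$, we can write $\gamma$ as a product of $r$-fold commutators of meridians $\mu_1,\dots,\mu_g$ of distinct hyperplanes. This word is nontrivial in the free $r$-step nilpotent group on $g$ generators.

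Theorem~\ref{thm:Main2}, with $r$ in place of $c$, gives a linear representation of $\Pi/\calF_{r+1}$ in which $\gamma$ is nontrivial. Since $\Pi$ is finitely generated, the image is residually finite by Malcev's theorem.
\end{proof}

\section{Nonabelian branched covers}\label{sec:Branched}

It remains to reduce our representations modulo prime powers.

\begin{proof}[Proof of Theorem~\ref{thm:Covers}]
Suppose that $Q$ has $g$ generators and class at most $c$. Choose $v_1,\dots,v_g\in L$ whose hyperplanes are at pairwise distance greater than $R_c$. After replacing $\Gam$ by $\Gam(N)$, Lemma~\ref{lem:Level} shows that $\calH_N$ defines a smooth divisor $D$. Let $\mu_j$ be a meridian of $H_{v_j}$, and let $\rho$ be given by Theorem~\ref{thm:Main2}.

Let $p$ be a prime dividing $|Q|$. The entries of $\rho$ generate a finitely generated field, which we embed in a finite extension of $\bbQ_p$. The group $\rho(\Pi)$ has integral traces, so its absolutely irreducible constituents are bounded \cite{Bass}. Being finitely generated, it is itself bounded, and it preserves a lattice. The closure of $\rho(\calF)$ is compact and unipotent, hence a pro-$p$ group.

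By Theorem~\ref{thm:Main2}(2), the free $c$-step nilpotent Lie algebra over $\bbQ_p$ embeds by way of the $\log\rho(\mu_j)$. So the closure of the group generated by the $\rho(\mu_j)$ is the free $c$-step nilpotent pro-$p$ group of rank $g$. This group maps continuously onto the Sylow $p$-subgroup of $Q$, and the map factors through the action on the lattice modulo a high power of $p$. Taking the product of these reductions over $p$, we get a finite quotient $\Pi/\Pi_0$ in which the image of $\calF$ is nilpotent and has a subgroup mapping onto $Q$.

Let $Y$ be the normalization of $X$ in the cover of $X\ssm D$ defined by $\Pi_0$. Since $D$ is smooth, $Y$ is a smooth projective variety, and locally its map to $X$ raises one coordinate to a power. Let $X'$ be the unramified cover of $X$ defined by $\Pi_0\calF$. The Galois group of $Y\to X'$ is the image of $\calF$. It is generated by the images of the meridians, which generate the inertia groups. This proves (1).

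Finally, Zheng \cite[Thm.~1]{Zheng} proved that a finite cover of a compact ball quotient with this local form, branched along a smooth totally geodesic divisor, has a K\"ahler metric with negative definite complex curvature operator. Such a metric has negative sectional curvature, which proves (2).
\end{proof}

\end{document}
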